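\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}
\newcommand{\II}{\mathrm{II}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
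\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathbf{d}}

\title{\textbf{Quantitative rigidity of isometric immersions of any codimension in complete manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove quantitative rigidity estimates for immersions, of any codimension, of a compact manifold with Lipschitz boundary into a complete manifold. The elastic energy measures the deviation from a prescribed metric, second fundamental form and normal connection. If the target is real-analytic, then the $W^{1,p}$-distance to the smooth immersions of zero energy satisfies a H\"older estimate in terms of the energy. For an arbitrary smooth target, the estimate holds with the optimal linear scaling if and only if the infinitesimal deformations are integrable. This is the case for all targets of constant curvature and, in codimension $0$, for all analytic targets. The results strengthen the asymptotic rigidity theorems of Alpern, Kupferman and Maor and of Ba\c{s}tu\u{g}, extend the known linear estimates for hypersurfaces of Euclidean spaces and spheres, and prove a conjecture of Kupferman and Maor for simply connected symmetric spaces and for generic metrics. The proof is based on a reduction to a finite-dimensional problem.
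\end{abstract}

\section{Introduction}

A smooth map between connected open subsets of $\R^n$ whose derivative is everywhere a rotation is a rigid motion. This fact, which goes back to Liouville, is stable in two senses. Reshetnyak \cite{R} proved the asymptotic version: if $\dist(Du_j,\SO(n))\to0$ in $L^p$, then a subsequence of $(Du_j)$ converges to a constant rotation. Friesecke, James and M\"uller \cite{FJM} proved the quantitative version: on a bounded Lipschitz domain and for $1<p<\infty$,
\begin{equation}\label{eq:fjm}
\min_{R\in\SO(n)}\|Du-R\|_{L^p}\le C\|\dist(Du,\SO(n))\|_{L^p}.
\end{equation}

For maps between compact Riemannian manifolds $M$ and $N$ of equal dimension, the asymptotic statement is due to Kupferman, Maor and Shachar \cite{KMS}. The analogue of \eqref{eq:fjm} was proved by Conti, Dolzmann and M\"uller \cite{CDM} when $M=N$ is closed, and by Kupferman and Maor \cite{KM} when $M$ is a domain in a round sphere $N$. Kupferman and Maor conjectured that it holds for all Lipschitz domains in $N$ when $N$ is a symmetric space or a closed manifold with a generic metric. They also conjectured that it holds in every closed $N$ if one measures the distance to the isometric immersions $M\to N$, and not to the isometries of $N$. Conti, Dolzmann and M\"uller \cite{CDM2} recently gave a smooth counterexample to this last statement. They proved instead that almost isometric maps are close to maps that are uniformly bounded in $W^{2,m}$, and they left open under which assumptions a rigidity estimate holds.

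In positive codimension one must control bending as well. For a hypersurface $u:M\to N$ with shape operator $S_u$ and a reference shape operator $S$, the relevant energy is
\begin{equation}\label{eq:akm}
\int_M\dist^p(du,\Ort(g,h))+|du\circ(S_u-S)|^p\,d\vol_g.
\end{equation}
Alpern, Kupferman and Maor \cite{AKM,AKM2} showed that, for compact $N$, sequences of vanishing energy subconverge to a smooth isometric immersion with shape operator $S$; another approach is given in \cite{B2}. Ba\c{s}tu\u{g} \cite{B} extended the convergence to complete $N$ and $p>1$, without proving that the limit is smooth, and remarked that the method extends to higher codimension. These theorems give no rate. To our knowledge, the distance to the immersions of zero energy has been bounded by \eqref{eq:akm} only for $N=\R^{d+1}$ \cite{AKM2} and, by Li and Newell \cite{LN}, for $N=\mathbb S^{d+1}$. The local estimates of \cite{B,B2} hold in general targets, but they contain error terms that do not vanish with the energy.

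In this paper we obtain rates in general targets and in every codimension. We work with configurations $w=(u,\nu)$, where $\nu$ is a frame playing the role of the unit normal. The energy $\cE_p(w)$ is comparable to the $p$-th root of \eqref{eq:akm} in the case of hypersurfaces. We write $\cZ$ for the set of smooth configurations of zero energy, and $\dist_p$ for an intrinsic $W^{1,p}$-distance that controls both $u$ and $\nu$. These notions are defined in Section \ref{sec:prelim}. In short, we prove the following.

\begin{theorem*}
Let $(M,g)$ be compact, with possibly empty Lipschitz boundary, and let $(N,h)$ be complete, with $\dim N\ge\dim M$. Let both be connected and oriented. Fix $p\in(1,\infty)$, $q_0\in N$ and $\Lambda>0$, and consider configurations with $\int_Md_h(u,q_0)\,d\vol_g\le\Lambda$.
\begin{enumerate}
\item If $\cE_p(w_j)\to0$, then a subsequence converges in $W^{1,p}$ to an element of $\cZ$. This also holds for $p=1$.
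\item If $\cZ\neq\emptyset$ and $N$ is real-analytic, then there is an $\alpha\in(0,1]$, independent of $p$, such that
\[
\dist_p(w,\cZ)\le C\big(\cE_p(w)+\cE_p(w)^\alpha\big).
\]
\item If $\cZ\ne\emptyset$ and $N$ is smooth, then the linear estimate $\dist_p(w,\cZ)\le C\cE_p(w)$ holds for every $\Lambda$ if and only if all elements of $\cZ$ are integrable. In particular, it holds if $N$ has constant curvature, or if $N$ is real-analytic and $\dim N=\dim M$.
\end{enumerate}
\end{theorem*}

The full statements are Theorems \ref{thm:asymptotic} and \ref{thm:quantitative}. The former contains the main theorem of \cite{B}. The latter contains the linear estimates of \cite{AKM2,CDM,KM,LN} quoted above and adds, for example, hyperbolic space and all higher codimensions. It also proves the last conjecture of \cite{KM} for all closed analytic manifolds, and the first two for simply connected symmetric spaces and for generic metrics (Corollary \ref{co:main}). Part 2 is optimal in the following sense. Already for closed hypersurfaces, $\alpha$ may have to be arbitrarily small, and without analyticity no positive exponent need work (Proposition \ref{pr:sharp}). Our constants and the exponent $\alpha$ are not explicit.

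The proof rests on a local result that needs no assumption on $N$ (Theorem \ref{thm:reduction}). Near each $w_0\in\cZ$ we construct a finite-dimensional family $(w_a)$, parametrized by the infinitesimal deformations of $w_0$. We show that every $w$ near $w_0$ is within distance $C\cE_p(w)$ of some $w_a$ with $\cE_p(w_a)\le C\cE_p(w)$. The rate of stability is therefore decided by the function $a\mapsto\cE_p(w_a)$ of finitely many variables. The difficulty is that $du-du_0$ is not uniformly small, so that the quadratic error of the linearization cannot be absorbed directly. We control this error by applying \eqref{eq:fjm} with the exponent $2p$ to a thickening of $w$, regarded as a deformation of the thickening of $w_a$.

Several of the ingredients are borrowed. The combination of a Lyapunov--Schmidt reduction with the \L ojasiewicz inequality, and the notion of integrability, come from Simon \cite{Si} and Adams and Simon \cite{AS}. They were applied to quantitative stability by Chodosh, Engelstein and Spolaor \cite{CES}. Lipschitz truncation of manifold-valued maps is used in \cite{KMS,AKM2,CDM}, and thickening in \cite{AKM,AKM2,LN}. The passage from \eqref{eq:fjm} on small cubes to compactness is due to \cite{FJM}. Our treatment of the boundary uses the representation formulas of Calder\'on \cite{Ca} and Smith \cite{Sm}; singular integrals play a related role in \cite{CDM2}.

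Section \ref{sec:prelim} introduces configurations and their energy. In Section \ref{sec:local} we prove the local estimate. Section \ref{sec:main} contains the statements of the main results and two criteria for stability. The main results are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $M$ is the compact closure of a connected open subset of a smooth oriented Riemannian manifold of dimension $d\ge1$, with metric $g$. The boundary of $M$ is either empty or locally the graph of a Lipschitz function. An object is smooth on $M$ if it extends smoothly to a neighborhood of $M$. The target $(N,h)$ is smooth, connected, oriented, complete and without boundary, of dimension $n=d+k$ with $k\ge0$. We fix $q_0\in N$. The curvature tensor of $N$ is $\Rm(X,Y)=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]}$.

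Linear maps carry the Frobenius norm, $|F|$ is the volume of $F\subset M$, and $D$ denotes derivatives in coordinates. We write $\|\cdot\|_p$ and $\|\cdot\|_{1,p}$ for the norms of $L^p$ and $W^{1,p}$. Constants may depend on $p$ and on the fixed geometric data.

We use \eqref{eq:fjm} in the following form. See \cite[Theorem 3.1]{FJM} and \cite[Section 2.4]{CS} for the estimate, and \cite[Section 2.1]{EPT} or \cite[Section 3.4]{NR} for the uniformity of the constant.

\begin{theorem}\label{thm:fjm}
Let $1<p<\infty$ and let $\Omega\subset\R^n$ be the image of an open cube under a $\lambda$-bilipschitz map. Then \eqref{eq:fjm} holds for all $u\in W^{1,p}(\Omega;\R^n)$, with $C$ depending only on $n$, $p$ and $\lambda$.
\end{theorem}

\subsection{Weakly differentiable maps between manifolds}

As in \cite{B}, we use the intrinsic Sobolev maps of Convent and Van Schaftingen \cite{CVS}. Let $N'$ be either $N$ or $TN$ with the Sasaki metric $\sigma$; both are complete. A map $u:M\to N'$ is colocally weakly differentiable if $\varphi\circ u$ is weakly differentiable for all $\varphi\in C^1_c(N')$. It then has a differential $du$, characterized by $d(\varphi\circ u)=d\varphi\circ du$. We write $u\in W^{1,p}(M;N')$ if in addition $|du|$ and $d_{N'}(u,q)$ belong to $L^p(M)$ for some $q\in N'$.

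For such $u$ and Lipschitz $\varphi:N'\to\R$, we have $\varphi\circ u\in W^{1,p}(M)$ and $|d(\varphi\circ u)|\le\Lip(\varphi)|du|$ \cite[Proposition 2.6]{CVS}. Let $\cM$ be the Hardy--Littlewood maximal operator of $M$. Apply the usual pointwise inequality for Sobolev functions (see \cite{HKST}) to $d_{N'}(u,q_i)$, where $(q_i)$ is dense in $N'$. Taking the supremum over $i$, we obtain
\begin{equation}\label{eq:pointwise}
d_{N'}(u(x),u(y))\le C\,d_g(x,y)\big(\cM|du|(x)+\cM|du|(y)\big)
\end{equation}
for all $x,y$ outside a null set.

If $\zeta\in W^{1,p}(M;TN)$ is a vector field along $u$, its covariant derivative is $\nabla\zeta:=K_{TN}\circ d\zeta$, where $K_{TN}$ is the connector operator. We have $|d\zeta|^2=|du|^2+|\nabla\zeta|^2$.

\subsection{Configurations and their energy}\label{sec:config}

The reference data, all smooth on $M$, consist of an oriented Euclidean vector bundle $E\to M$ of rank $k$, a metric connection $\nabla^\perp$ on $E$, and a symmetric bilinear form $\II$ on $TM$ with values in $E$. For $\xi\in E$, define $S_\xi$ by $(S_\xi v,v')_g=(\II(v,v'),\xi)$. The oriented bundle $V:=TM\oplus E$ carries the metric connection
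\[
\nabla^V_v(v'+\xi):=\nabla^g_vv'+\II(v,v')-S_\xi v+\nabla^\perp_v\xi.
\]

\begin{definition}
Let $1\le p<\infty$. A \emph{configuration} is a pair $w=(u,\nu)$, where $u\in W^{1,p}(M;N)$ and $\nu(x):E_x\to T_{u(x)}N$ is linear, such that $\nu\xi\in W^{1,p}(M;TN)$ for every smooth section $\xi$ of $E$. We denote the set of configurations by $\cC_p$, and the subset on which $\int_Md_h(u,q_0)\,d\vol_g\le\Lambda$ by $\cC_p^\Lambda$.
\end{definition}

Given $w\in\cC_p$, we put $A_w:=du\oplus\nu:V\to u^*TN$ and $(\nabla_v\nu)\xi:=\nabla_v(\nu\xi)-\nu\nabla^\perp_v\xi$. The stretching and bending defects are
\begin{equation}\label{eq:defects}
s_w:=\dist\big(A_w,\SO(V,T_uN)\big),\qquad
\beta_w(v)\xi:=\nabla_v(\nu\xi)-A_w\nabla^V_v\xi=(\nabla_v\nu)\xi+du(S_\xi v).
\end{equation}
We set
\[
e_w:=s_w+|\beta_w|,\qquad\cE_p(w):=\|e_w\|_p,\qquad\cZ:=\{w\text{ smooth}:e_w=0\}.
\]
Thus $w\in\cZ$ means that $u$ is a smooth isometric immersion and that $\nu$ is an oriented isometry from $E$ onto its normal bundle, under which $\II$ and $\nabla^\perp$ become the second fundamental form and the normal connection.

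If $k=0$, then $w=u$ and $\cE_p(u)$ is the Riemannian version of the right-hand side of \eqref{eq:fjm}. Suppose that $k=1$, that $E$ is trivialized by a unit section $\xi$, and that $S_\xi=-S$. A Sobolev immersion $u\in\Imm_p(M;N)$ in the sense of \cite{AKM2,B} is a map of rank $d$ whose oriented unit normal $\nu_u$ is a Sobolev map, and $S_u$ is defined by $\nabla\nu_u=du\circ S_u$. For $w=(u,\nu_u)$ we get $s_w=\dist(du,\Ort(g,h))$ and $\beta_w=du\circ(S_u-S)$. Hence $\cE_p(w)^p$ is comparable to \eqref{eq:akm}. In general we require neither that $du$ is injective nor that $\nu$ is normal, as in the relaxed energy of \cite{AKM2}.

For $w,w'\in\cC_p$ we define pointwise
\[
\delta(w,w'):=\inf_\gamma\Big(\operatorname{length}(\gamma)+|A_w-P^\gamma A_{w'}|+|\nabla\nu-P^\gamma\nabla\nu'|\Big).
\]
Here $\gamma$ runs over the piecewise smooth curves from $u'(x)$ to $u(x)$, and $P^\gamma$ is parallel transport along $\gamma$. We put
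\[
\dd_p(w,w'):=\|\delta(w,w')\|_p,\qquad\dist_p(w,\cZ):=\inf_{w'\in\cZ}\dd_p(w,w').
\]
Concatenating curves shows that $\dd_p$ satisfies the triangle inequality. The function $\delta$ dominates the Sasaki distance between $du$ and $du'$, which defines the convergence in \cite{B}. Both $\dd_p$ and $\cE_p$ are invariant under $w\mapsto\phi\circ w:=(\phi\circ u,d\phi\circ\nu)$, for orientation preserving isometries $\phi$ of $N$. The definitions give
\begin{gather}
|A_w|\le C+s_w,\qquad|\nabla\nu|\le C(1+e_w),\label{eq:growth}\\
|e_w-e_{w'}|\le C\delta(w,w'),\qquad d_h(u,u')\le\delta(w,w')\le d_h(u,u')+C(1+e_w+e_{w'}).\label{eq:delta}
\end{gather}

We call $w$ \emph{$\ell$-bounded} if $u$ and $\nu$ are Lipschitz and $d_h(u,q_0)+|A_w|+|\nabla\nu|\le\ell$ a.e. By the Arzel\`a--Ascoli theorem, convergence in $\dd_p$ of $\ell$-bounded configurations implies uniform convergence of $u$ and $\nu$.

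Given positively oriented coordinates on $M$ and $N$ and a positively oriented orthonormal frame $(\xi_\alpha)$ of $E$, we represent $u$, $\nu$ and $A_w$ by $\bar u$, $\bar\nu$ and the $n\times n$ matrix $\bar A=(D\bar u\,|\,\bar\nu)$. Then
\begin{equation}\label{eq:coords}
s_w=\dist\big(H\bar A\Gamma^{-1},\SO(n)\big),\qquad H:=h(\bar u)^{1/2},\quad\Gamma:=(g\oplus I_k)^{1/2}.
\end{equation}

The next algebraic fact will be used twice.

\begin{lemma}\label{lm:braid}
Let $\tau$ be a linear map from $T_xM$ to the skew-symmetric endomorphisms of $V_x$. If $\tau(v)\xi=0$ and $\tau(v)v'=\tau(v')v$ for all $v,v'\in T_xM$ and $\xi\in E_x$, then $\tau=0$.
\end{lemma}

\begin{proof}
By skew-symmetry, $\tau(v)$ takes values in $T_xM$. The trilinear form $(\tau(v)v',v'')$ on $T_xM$ is symmetric in the first two arguments and skew in the last two, so it vanishes.
\end{proof}

\begin{lemma}\label{lm:regularity}
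Let $w$ be a Lipschitz configuration with $e_w=0$, and assume that $\bar A\in W^{1,1}_{\rm loc}$ in all interior charts. Then $w\in\cZ$, and $A_w$ is parallel with respect to $\nabla^V$ and the Levi-Civita connection of $N$.
\end{lemma}

\begin{proof}
Set $\tau(v):=A_w^{-1}\nabla_vA_w$. It is skew because $A_w$ is an isometry, and it vanishes on $E$ because $\beta_w=0$. Moreover, $(\nabla_vA_w)v'=\nabla du(v,v')-\nu\II(v,v')$ is symmetric in $v$ and $v'$. By Lemma \ref{lm:braid}, $\nabla A_w=0$ a.e. In coordinates, the first derivatives of $(\bar u,\bar A)$ are therefore smooth functions of $(x,\bar u,\bar A)$. By induction, all derivatives exist and are bounded up to the boundary. Since $\partial M$ is Lipschitz, $w$ is smooth on $M$.
\end{proof}

In particular, an element of $\cZ$ solves an ordinary differential equation along every curve in $M$. It is therefore determined by the values of $u$ and $A_w$ at one point.

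\subsection{Lipschitz truncation}

The following lemma adapts the truncation in \cite{KMS,AKM2} to noncompact targets.

\begin{lemma}\label{lm:truncation}
Let $1\le p<\infty$ and $\Lambda>0$. There are $\varepsilon_0,\ell,C>0$ such that the following hold for all $w\in\cC_p^\Lambda$.
\begin{enumerate}
\item If $\cE_p(w)\le\varepsilon_0$, then there is an $\ell$-bounded $\tilde w$ with $\dd_p(w,\tilde w)+\cE_p(\tilde w)\le C\cE_p(w)$.
\item If $\|s_w\|_p\le\varepsilon_0$, then there is an $\ell$-Lipschitz map $\tilde u:M\to B(q_0,\ell)$ with $\|d_h(u,\tilde u)\|_p\le C\|s_w\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix finitely many smooth sections $\xi_i$ of $E$ such that $\xi=\sum_i(\xi,\xi_i)\xi_i$ for all $\xi\in E$. Let $F:=\{\cM e_w\le1\}$, with a suitable null set removed. The weak type estimate gives $|M\setminus F|\le C\cE_p(w)^p$, so we may assume $|F|\ge|M|/2$. By \eqref{eq:pointwise} and \eqref{eq:growth}, the maps $u$ and $\nu\xi_i$ are $C$-Lipschitz on $F$, and $|\nu|\le C$ there. At some point of $F$ we have $d_h(u,q_0)\le2\Lambda/|M|$. Hence $u(F)\subset B(q_0,r_0)$, with $r_0$ independent of $w$. This ball is relatively compact because $N$ is complete.

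Choose a smooth embedding $\iota$ of $N$ in a Euclidean space, and a smooth map $\varpi$ from a neighborhood of $\iota(N)$ to $N$ with $\varpi\circ\iota=\mathrm{id}$. The maps $\iota\circ u$ and $d\iota(\nu\xi_i)$ are $C$-Lipschitz on $F$. Extend them to $C$-Lipschitz maps $\hat u$ and $\hat\nu_i$ on $M$. Every point of $M$ is within distance $C|M\setminus F|^{1/d}$ of $F$. So if $\varepsilon_0$ is small, $\hat u$ takes values in a fixed compact subset of the domain of $\varpi$. Then
\[
\tilde u:=\varpi\circ\hat u,\qquad\tilde\nu\xi:=\sum_i(\xi,\xi_i)\,d\varpi_{\hat u}(\hat\nu_i)
\]
define an $\ell$-bounded configuration that agrees with $w$ on $F$. By locality of weak derivatives, $\delta(w,\tilde w)=0$ a.e.\ on $F$.

The function $\psi:=(d_h(u,q_0)-r_0)_+$ vanishes on $F$, and $|d\psi|\le C(1+e_w)1_{M\setminus F}$. Poincar\'e's inequality gives $\|\psi\|_p\le C\cE_p(w)$. By \eqref{eq:delta},
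\[
\delta(w,\tilde w)\le\psi+C(1+e_w)1_{M\setminus F}.
\]
This bounds $\dd_p(w,\tilde w)$, and then \eqref{eq:delta} bounds $\cE_p(\tilde w)$. For part 2, repeat the construction of $\tilde u$ with $s_w$ in place of $e_w$. It uses only the bound $|du|\le C+s_w$.
\end{proof}

\section{The quantitative rigidity estimate near a configuration of zero energy}\label{sec:local}

In this section we fix $w_0=(u_0,\nu_0)\in\cZ$, and all constants may depend on it. We first linearize the energy at $w_0$ and invert the linearization. We then prove a nonlinear Korn inequality with a lower order term. The two are combined in Theorem \ref{thm:reduction}.

\subsection{Linearization}

By Lemma \ref{lm:regularity}, $A_{w_0}$ identifies $V$ with $u_0^*TN$, together with their metrics and connections. We use this identification freely. For a section $Y=(X,\eta)$ of $\cV:=V\oplus\Hom(E,V)$, define $w_Y=(u_Y,\nu_Y)$ by
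\[
u_Y:=\exp_{u_0}X,\qquad\nu_Y:=P_X(\nu_0+\eta),
\]
where $P_X$ is parallel transport along $t\mapsto\exp_{u_0}(tX)$, $0\le t\le1$. Every configuration that is uniformly close to $w_0$ equals $w_Y$ for a unique uniformly small $Y$. We write $|Y|_1:=|Y|+|\nabla Y|$, using any fixed connection on $\cV$.

In coordinates, parallel transport along a short curve differs from the identity by at most a constant times the length of the curve. Hence, if $Y$ and $Y'$ are uniformly small and $|Y|_1,|Y'|_1\le\ell$, then
\begin{equation}\label{eq:chart}
C_\ell^{-1}|Y-Y'|_1\le\delta(w_Y,w_{Y'})\le C_\ell|Y-Y'|_1.
\end{equation}

The \emph{residual} of $Y$ is
\[
\cR(Y):=\big(A_{w_Y}^TA_{w_Y}-I,\ P_X^{-1}\beta_{w_Y}\big).
\]
It is a section of $\cW:=\End(V)\oplus(T^*M\otimes\Hom(E,V))$. Its value at $x$ is a smooth function of $x$, $Y(x)$ and $\nabla Y(x)$, and $\cR(0)=0$. We have
\begin{equation}\label{eq:residual}
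|\cR(Y)|\le C_\ell\,e_{w_Y}\ \text{ if }|Y|_1\le\ell,\qquad e_{w_Y}\le C|\cR(Y)|\ \text{ if }|Y|_1\text{ is small}.
\end{equation}

Let $G_Y:=\nabla^VX\oplus\eta\in\End(V)$. Along the family $w_{tY}$, at $t=0$, we have $\nabla_tA=G_Y$ and $\nabla_t\nabla_v(\nu\xi)=\nabla^V_v(\eta\xi)+\Rm(X,v)\xi$. Therefore the linearization of $\cR$ at $0$ is the first order operator
\begin{equation}\label{eq:L}
LY=\Big(G_Y+G_Y^T,\ (v,\xi)\mapsto\nabla_v^V(\eta\xi)-G_Y\nabla^V_v\xi+\Rm(X,v)\xi\Big).
\end{equation}
By Taylor's theorem, the remainder $\cN:=\cR-L$ satisfies, for $|Y|_1,|Y'|_1\le\ell$,
\begin{equation}\label{eq:taylor}
|\cN(Y)-\cN(Y')|\le C_\ell\big(|Y'|_1+|Y-Y'|_1\big)|Y-Y'|_1.
\end{equation}

The smooth solutions of $LY=0$ are the \emph{infinitesimal deformations} of $w_0$. We denote the space of them by $\cK$.

\begin{lemma}\label{lm:prolongation}
If $Y$ is smooth and $LY=0$ on an open subset of $M$, then $\nabla^V_vX=G_Yv$ and $\nabla^V_vG_Y=-\Rm(X,v)$ there. In particular, on a connected set $Y$ is determined by the value of $(X,G_Y)$ at one point, and $\dim\cK\le n(n+1)/2$.
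\end{lemma}

\begin{proof}
The first identity is the definition of $G_Y$. Set $\tau(v):=\nabla_v^VG_Y+\Rm(X,v)$. By \eqref{eq:L}, $\tau(v)$ is skew and vanishes on $E$. Since $\II$ is symmetric, the first Bianchi identity gives
\[
\tau(v)v'-\tau(v')v=\Rm(v,v')X+\Rm(X,v)v'+\Rm(v',X)v=0.
\]
Lemma \ref{lm:braid} shows that $\tau=0$.
\end{proof}

\begin{definition}\label{def:integrable}
We call $w_0$ \emph{integrable} if there is a $C^1$ map $c$ from a neighborhood of $0$ in $\cK$ to $C^1(M;\cV)$ such that $c(0)=0$, $Dc(0)$ is the inclusion, and $w_{c(a)}\in\cZ$ for all $a$.
\end{definition}

This holds trivially if $\cK=\{0\}$. Let $\pi$ be the $L^2$-orthogonal projection onto $\cK$. It extends to $L^1$, since $\cK$ is a finite-dimensional space of smooth sections. We say that an operator \emph{gains one derivative} if it is bounded from $W^{j,p}$ to $W^{j+1,p}$ for all integers $j\ge0$ and all $1<p<\infty$.

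\begin{proposition}\label{pr:inverse}
There is a linear operator $T$, from sections of $\cW$ to sections of $\cV$, that gains one derivative and satisfies $\pi T=0$ and
\[
Y=\pi Y+TLY\quad\text{for all }Y\in W^{1,p}(M;\cV),\ 1<p<\infty.
\]
\end{proposition}

\begin{proof}
We work first in coordinates, with $X_i:=(X,\partial_i)$ and $X_\alpha:=(X,\xi_\alpha)$. Up to terms of order zero in $Y$, the entries of $G_Y+G_Y^T$ include $\epsilon_{ij}:=\partial_iX_j+\partial_jX_i$ and $\partial_iX_\alpha$. The second component of $LY$ is $D\eta$, up to terms in $Y$ and $DX$. Since $2\partial_i\partial_jX_l=\partial_i\epsilon_{jl}+\partial_j\epsilon_{il}-\partial_l\epsilon_{ij}$, we obtain
\begin{equation}\label{eq:second}
\partial_i\partial_jY=P_{ij}(LY)+Q_{ij}Y,
\end{equation}
first for $X$ and then for $\eta$. Here $P_{ij}$ and $Q_{ij}$ are linear differential operators of order at most one with smooth coefficients.

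In a suitable chart around any given point, $M$ coincides with a set $\Omega$ that is either $\R^d$ or a Lipschitz epigraph. Choose $\omega\in C^\infty(\mathbb S^{d-1})$ with integral $1$, such that $\Omega+t\theta\subset\Omega$ whenever $t\ge0$ and $\theta$ lies in the support of $\omega$. For smooth $\varphi$ with bounded support we have $\varphi(x)=\int_0^\infty t\,\partial_\theta^2\varphi(x+t\theta)\,dt$. Averaging over $\theta$ gives
\begin{equation}\label{eq:calderon}
\varphi=\sum_{i,j}I_{ij}\partial_i\partial_j\varphi\ \text{ on }\Omega,\qquad I_{ij}\varphi(x):=\int_{\R^d}\omega\Big(\frac y{|y|}\Big)\frac{y_iy_j}{|y|^d}\,\varphi(x+y)\,dy.
\end{equation}
On $\Omega$, the operator $I_{ij}$ uses only the values of $\varphi$ in $\Omega$, and it commutes with derivatives. Its kernel is smooth away from $0$ and homogeneous of degree $2-d$. By the Calder\'on--Zygmund theorem, applied to the extensions by zero of $\varphi$ and its derivatives, $I_{ij}$ gains two derivatives on bounded subsets of $\Omega$ when the support of $\varphi$ lies in a fixed bounded set. If $P\varphi=\sum_l\partial_l(c_l\varphi)+c\varphi$ has smooth, compactly supported coefficients, then $I_{ij}P\varphi=\sum_l\partial_lI_{ij}(c_l\varphi)+I_{ij}(c\varphi)$. Thus $I_{ij}P$ extends to an operator that gains one derivative.

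Let $\chi$ run through a partition of unity subordinate to finitely many such charts. Apply \eqref{eq:calderon} to $\chi Y$, insert \eqref{eq:second}, multiply by a cut-off function equal to $1$ on the support of $\chi$, and sum. We obtain operators $T_1$ and $J$, both gaining one derivative, such that
\[
(I+J)Y=T_1LY.
\]
This holds for smooth $Y$ and hence, by density, for $Y\in W^{1,p}$.

It remains to remove $J$, which is compact on every $W^{j,p}$. The space $\cH:=\bigcup_i\ker(I+J)^i$ is finite-dimensional. Its elements are smooth, because $J$ gains one derivative. So $\cH$ does not depend on $j$ and $p$, and it contains $\cK$. By Riesz theory, $W^{j,p}=\cH\oplus(I+J)^iW^{j,p}$ for large $i$, and $I+J$ is invertible on the second summand. These decompositions are compatible for different $j$ and $p$, since any two of the spaces lie in a common $L^{p_0}$. Let $\pi_1$ be the resulting projection onto $\cH$. It commutes with $J$, and $I+J+\pi_1$ is invertible. Hence
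\[
Y=\pi_1Y+T_2LY,\qquad T_2:=(I+J+\pi_1)^{-1}(I-\pi_1)T_1.
\]
The operator $L$ is injective on $\cH':=(I-\pi)\cH$. Let $T_3$ be the $L^2$-orthogonal projection onto $L\cH'$, followed by the inverse of $L|_{\cH'}$. Then $T_3L=I-\pi$ on $\cH$, and so $(I-\pi)\pi_1Y=T_3L\pi_1Y=T_3(I-LT_2)LY$. The operator $T:=(I-\pi)T_2+T_3(I-LT_2)$ has the required properties.
\end{proof}

\subsection{A nonlinear Korn inequality}

In the next lemma it is essential that $\nabla Y$ need not be small and that $w_{Y'}$ need not have zero energy.

\begin{lemma}\label{lm:korn}
Let $1<p<\infty$ and $\ell>0$. There are $\rho,C>0$ such that, if $\|Y\|_\infty\le\rho$, $\|Y\|_{1,\infty}\le\ell$ and $\|Y'\|_{1,\infty}\le\rho$, then
\[
\|Y-Y'\|_{1,p}\le C\big(\cE_p(w_Y)+\cE_p(w_{Y'})+\|Y-Y'\|_p\big).
\]
\end{lemma}

\begin{proof}
By compactness, it suffices to bound the left-hand side on a neighborhood of a given point $x_0\in M$. Choose coordinates on $M$ and $N$ in which $g(x_0)$, $h(u_0(x_0))$ and the matrix of $A_{w_0}(x_0)$ are identity matrices. For small $r$, there is a set $Q\subset M$ whose closure is a neighborhood of $x_0$ in $M$, and which is the image of an open cube of side $r$ under a bilipschitz map with constants independent of $r$. At a boundary point, such a map is obtained by shearing along the graph that describes $\partial M$. We take $\rho\le r$. Until the last line of the proof, constants are independent of $r$ and $\rho$.

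We use the notation of \eqref{eq:coords} for $w_Y$, write $e:=e_{w_Y}$, and add primes for $w_{Y'}$. Set
\[
z:=(\bar u-\bar u',\bar\nu-\bar\nu'),\qquad\mu:=e+e'+|z|+r|Dz|,\qquad B:=\bar A(\bar A')^{-1}.
\]
Then $|z|$ is comparable to $|Y-Y'|$, and $|z|+|Dz|$ is comparable to $|Y-Y'|_1$. On $Q$, the matrices $\bar A'$, $H'$ and $\Gamma$ are within $Cr$ of $I$. Moreover, $|H-H'|\le C|z|$, and $\bar A$, $D\bar\nu$, $D\bar\nu'$ are bounded. By \eqref{eq:coords}, the matrix
\[
HB(H')^{-1}=(H\bar A\Gamma^{-1})(H'\bar A'\Gamma^{-1})^{-1}
\]
is within $C(e+e')$ of $\SO(n)$. In addition,
\[
HB(H')^{-1}-B=(H-H')B(H')^{-1}+\big(H'(B-I)(H')^{-1}-(B-I)\big)
\]
has norm at most $C(|z|+r|B-I|)$. Since $|B-I|\le C(|z|+|Dz|)$, we conclude that
\begin{equation}\label{eq:B}
\dist(B,\SO(n))\le C\mu.
\end{equation}

We now thicken both configurations. On $\Omega:=Q\times(0,r)^k$, let
\[
\Phi(x,t):=\bar u(x)+\bar\nu(x)t,\qquad\Phi'(x,t):=\bar u'(x)+\bar\nu'(x)t.
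\]
We have $|D\Phi'-I|\le Cr$, and the inner distance of $\Omega$ is uniformly comparable to the Euclidean one. Hence $\Phi'$ is $2$-bilipschitz for small $r$. Let $\Omega':=\Phi'(\Omega)$ and $\Psi:=\Phi\circ(\Phi')^{-1}$. The first $d$ columns of $D\Phi-BD\Phi'$ are $(\partial_i\bar\nu-B\partial_i\bar\nu')t$, and the others vanish. Therefore
\begin{equation}\label{eq:Psi}
|(D\Psi)\circ\Phi'-B|\le Cr(|z|+|Dz|)\le C\mu.
\end{equation}
By \eqref{eq:B}, \eqref{eq:Psi}, Theorem \ref{thm:fjm} and Poincar\'e's inequality, there are $R\in\SO(n)$ and $b\in\R^n$ such that
\[
\|D\Psi-R\|_{L^p(\Omega')}+r^{-1}\|\Psi(y)-Ry-b\|_{L^p(\Omega')}\le Cr^{k/p}\|\mu\|_{L^p(Q)}.
\]
We also have $\|\Psi(y)-y\|_{L^p(\Omega')}\le Cr^{k/p}\|z\|_{L^p(Q)}$. The set $\Omega'$ contains a ball of radius $r/C$ and has volume at most $Cr^n$. Consequently,
\[
|\Omega'|^{1/p}|R-I|\le Cr^{-1}\|(R-I)y+b\|_{L^p(\Omega')}\le Cr^{k/p}\big(\|\mu\|_{L^p(Q)}+r^{-1}\|z\|_{L^p(Q)}\big).
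\]
Using \eqref{eq:Psi} again, we arrive at
\[
\|\bar A-\bar A'\|_{L^p(Q)}\le C\|B-I\|_{L^p(Q)}\le C\big(\|\mu\|_{L^p(Q)}+r^{-1}\|z\|_{L^p(Q)}\big).
\]

In coordinates, $\beta_{w_Y}$ is the sum of $D\bar\nu$ and a smooth function of $(x,\bar u,\bar A)$. Hence $|D\bar\nu-D\bar\nu'|\le C(e+e'+|z|+|\bar A-\bar A'|)$. Altogether,
\[
\|Dz\|_{L^p(Q)}\le C\big(\|e+e'\|_{L^p(Q)}+r^{-1}\|z\|_{L^p(Q)}+r\|Dz\|_{L^p(Q)}\big).
\]
We fix $r$ so small that the last term can be absorbed.
\end{proof}

\subsection{Reduction to finite dimensions}

Fix an exponent $m>d$. Then $W^{1,m}(M)$ is a Banach algebra of continuous functions, so $\cR$ and $\cN$ are smooth maps from $W^{2,m}$ to $W^{1,m}$, with $\cN(0)=0$ and $D\cN(0)=0$. By the inverse function theorem, the equation
\begin{equation}\label{eq:family}
Y_a+T\cN(Y_a)=a
\end{equation}
defines a smooth map $a\mapsto Y_a\in W^{2,m}\subset C^1$ on a small ball $U$ around $0$ in $\cK$. It vanishes at $0$, its derivative at $0$ is the inclusion, and $\pi Y_a=a$. We set
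\[
w_a:=w_{Y_a},\qquad f(a):=\cR(Y_a),\qquad\Sigma:=\{a\in U:f(a)=0\}.
\]
None of these objects depends on $p$. We have $f(0)=0$ and $Df(0)=L|_\cK=0$. By Lemma \ref{lm:regularity}, $w_a\in\cZ$ for $a\in\Sigma$. After shrinking $U$, it follows from \eqref{eq:chart}, \eqref{eq:residual} and $\pi Y_a=a$ that
\begin{equation}\label{eq:comparable}
C^{-1}|a-a'|\le\dd_p(w_a,w_{a'})\le C|a-a'|,\qquad C^{-1}\|f(a)\|_p\le\cE_p(w_a)\le C\|f(a)\|_p.
\end{equation}

\begin{lemma}\label{lm:analytic}
If $(N,h)$ is real-analytic, then $f$ is a real-analytic map into $W^{1,m}(M;\cW)$ near $0$.
\end{lemma}

The manifold $M$ and the reference data are only assumed to be smooth here.

\begin{proof}
Let $\mathcal F$ be the orthonormal frame bundle of $N$. A local orthonormal frame of $V$ turns $A_{w_0}$ into a smooth map $\phi$ with values in $\mathcal F$, and turns $X$ into a map with values in $\R^n$. Parallel transport of frames along geodesics is an analytic map $\mathcal F\times\R^n\to\mathcal F$. The quantities $P_X^{-1}du_Y$ and $P_X^{-1}\nabla(\nu_Y\xi)$ are computed by pulling back the canonical form and the connection form of $\mathcal F$ under this map. Hence $\cR(Y)$ is locally a polynomial in $\eta$ and $DY$, whose coefficients are finite sums of products of smooth functions of $x$ and analytic functions of $(\phi(x),X(x))$.

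By Cauchy's estimates, such a coefficient is a power series in $X$ whose terms of degree $i$ have coefficients bounded by $C^{i+1}$ in $C^1$. Since $W^{1,m}$ is a Banach algebra, $\cR:W^{2,m}\to W^{1,m}$ is analytic near $0$. The analytic inverse function theorem, applied to \eqref{eq:family}, completes the proof.
\end{proof}

We can now prove the local estimate.

\begin{theorem}\label{thm:reduction}
Let $1<p<\infty$. There are $\varepsilon,C>0$ such that for every $w\in\cC_p$ with $\dd_p(w,w_0)<\varepsilon$ there is an $a\in U$ with $|a|\le C\dd_p(w,w_0)$ and
\[
\dd_p(w,w_a)+\cE_p(w_a)\le C\cE_p(w).
\]
\end{theorem}

\begin{proof}
For $\varepsilon\le1$, we have $w\in\cC_p^\Lambda$ with a fixed $\Lambda$, and $\cE_p(w)\le C\dd_p(w,w_0)$ by \eqref{eq:delta}. By Lemma \ref{lm:truncation}, it suffices to treat the truncation of $w$. Its Lipschitz bound is fixed, so it is uniformly close to $w_0$ when $\varepsilon$ is small. We may thus assume that
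\[
w=w_Y,\qquad\|Y\|_{1,\infty}\le\ell,\qquad\|Y\|_\infty\le\rho,
\]
where $\ell$ is fixed and $\rho$ can be made arbitrarily small by the choice of $\varepsilon$. The constants below do not depend on $\rho$.

Set $a:=\pi Y$ and $Z:=Y-Y_a$. By \eqref{eq:chart}, $|a|\le C\dd_p(w,w_0)$. We also have $|a|\le C\rho$, and therefore
\begin{equation}\label{eq:small}
\|Y_a\|_{1,\infty}+\|e_{w_a}\|_\infty+\|Z\|_\infty\le C\rho.
\end{equation}
Proposition \ref{pr:inverse} gives $Y=a+T\cR(Y)-T\cN(Y)$. Subtracting \eqref{eq:family}, we find
\[
Z=T\cR(Y)-T\big(\cN(Y)-\cN(Y_a)\big).
\]
By \eqref{eq:residual}, \eqref{eq:taylor} and \eqref{eq:small},
\begin{equation}\label{eq:almost}
\|Z\|_{1,p}\le C\big(\cE_p(w)+\rho\|Z\|_{1,p}+\|Z\|_{1,2p}^2\big).
\end{equation}
To estimate the last term, we apply Lemma \ref{lm:korn} with the exponent $2p$ and use the inequality $\|\varphi\|_{2p}^2\le\|\varphi\|_\infty\|\varphi\|_p$. As $e_w$ is bounded, \eqref{eq:small} yields
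\begin{equation}\label{eq:quadratic}
\|Z\|_{1,2p}^2\le C\big(\|e_w\|_{2p}^2+\|e_{w_a}\|_{2p}^2+\|Z\|_{2p}^2\big)\le C\big(\cE_p(w)+\rho\,\cE_p(w_a)+\rho\|Z\|_p\big).
\end{equation}
Finally, \eqref{eq:delta} and \eqref{eq:chart} imply
\begin{equation}\label{eq:energy_a}
\cE_p(w_a)\le\cE_p(w)+C\|Z\|_{1,p}.
\end{equation}
Combining \eqref{eq:almost}, \eqref{eq:quadratic} and \eqref{eq:energy_a}, we obtain $\|Z\|_{1,p}\le C\cE_p(w)+C\rho\|Z\|_{1,p}$. For small $\rho$, this gives $\|Z\|_{1,p}\le C\cE_p(w)$. The claim now follows from \eqref{eq:chart} and \eqref{eq:energy_a}.
\end{proof}

\section{Asymptotic and quantitative rigidity}\label{sec:main}

We now state the main results, in the setting of Section \ref{sec:prelim}.

\begin{theorem}\label{thm:asymptotic}
Let $\Lambda>0$ and let $w_j=(u_j,\nu_j)\in\cC_p^\Lambda$ for $j\in\mathbb N$.
\begin{enumerate}
\item If $1\le p<\infty$ and $\cE_p(w_j)\to0$, then a subsequence converges in $\dd_p$ to an element of $\cZ$.
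\item Let $1<p<\infty$. Assume that $\|s_{w_j}\|_p\to0$ and $\sup_j(\|\nu_j\|_\infty+\|\beta_{w_j}\|_p)<\infty$. Then there is a $w=(u,\nu)\in\cC_p$ with $s_w=0$ such that, along a subsequence, the Sasaki distances $d_\sigma(du_j,du)$ and $d_\sigma(\nu_j\xi,\nu\xi)$ tend to $0$ in $L^p$, for every smooth section $\xi$ of $E$.
\end{enumerate}
\end{theorem}

For $k=1$ and $\nu_j=\nu_{u_j}$, part 2 is the first assertion of \cite[Theorem 4.1]{B}. Part 1 contains the second assertion, and it adds the smoothness of the limit, the convergence of $\nabla\nu_j$, and the case $p=1$. It also shows that every configuration of zero energy is smooth, and that $\inf_{\cC_p^\Lambda}\cE_p>0$ if $\cZ=\emptyset$.

\begin{theorem}\label{thm:quantitative}
Let $1<p<\infty$ and assume that $\cZ\ne\emptyset$.
\begin{enumerate}
\item Let $(N,h)$ be real-analytic. For every $\Lambda>0$ there are $\alpha\in(0,1]$ and $C>0$, with $\alpha$ independent of $p$, such that
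\begin{equation}\label{eq:holder}
\dist_p(w,\cZ)\le C\big(\cE_p(w)+\cE_p(w)^\alpha\big)\quad\text{for all }w\in\cC_p^\Lambda.
\end{equation}
\item All elements of $\cZ$ are integrable if and only if for every $\Lambda>0$ there is a $C>0$ such that
\begin{equation}\label{eq:linear}
\dist_p(w,\cZ)\le C\cE_p(w)\quad\text{for all }w\in\cC_p^\Lambda.
\end{equation}
\item The estimate \eqref{eq:linear} holds in each of the following cases:
\begin{enumerate}
\item $N$ has constant sectional curvature;
\item $k=0$ and $N$ is real-analytic;
\item $k=0$ and $\partial M=\emptyset$;
\item $k=0$ and no connected open subset of $N$ carries a nonzero Killing field.
\end{enumerate}
\item Suppose that $N$ is covered by the images of one compact set under orientation preserving isometries. If \eqref{eq:holder} or \eqref{eq:linear} holds for every $\Lambda$, then it holds on all of $\cC_p$.
\end{enumerate}
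\end{theorem}

When $\cZ$ is an orbit of the isometry group, the result takes the form of \eqref{eq:fjm}.

\begin{corollary}\label{co:main}
Let $1<p<\infty$ and $w_0\in\cZ$. Assume one of the following:
\begin{enumerate}
\item $N$ is $\R^n$, $\mathbb S^n$ or $\mathbb H^n$, and $k$ is arbitrary;
\item $k=0$, and $N$ is a simply connected symmetric space or a closed, simply connected analytic manifold;
\item $k=0$, $N$ is closed, and every isometry between open subsets of $N$ is a restriction of the identity.
\end{enumerate}
Then there is a $C>0$ such that for every $w\in\cC_p$ there is an orientation preserving isometry $\phi$ of $N$ with $\dd_p(w,\phi\circ w_0)\le C\cE_p(w)$.
\end{corollary}

\begin{proof}
By parts 3 and 4 of Theorem \ref{thm:quantitative}, the linear estimate holds on $\cC_p$. It remains to show that every $w'\in\cZ$ has the form $\phi\circ w_0$. By the remark after Lemma \ref{lm:regularity}, it suffices to match the frames at one interior point. In case 1 this is possible because the isometry group acts transitively on frames. In cases 2 and 3, $u'\circ u_0^{-1}$ is locally an isometry between connected open subsets of $N$. In case 3 it is the identity. In case 2 it extends to an isometry of $N$, because $N$ is complete, simply connected and analytic \cite[Chapter VI, Corollary 6.4]{KN}.
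\end{proof}

On a closed manifold of dimension at least $2$, the hypothesis of case 3 holds for a residual set of metrics \cite[Proposition 1]{Su}; see also \cite{BCS}. Taking for $w_0$ the inclusion of a domain $M\subset N$, we obtain the quantitative rigidity property conjectured in \cite{KM} for generic metrics and for simply connected symmetric spaces. Simple connectivity cannot simply be dropped, since a small disc in a flat torus can be rotated by any angle. For an arbitrary symmetric space, parts 3(b) and 4 of Theorem \ref{thm:quantitative} give the estimate with isometric immersions of $M$ in place of isometries of $N$.

The example in \cite{CDM2} shows that analyticity cannot be omitted in part 3(b). The next proposition shows that in positive codimension even analytic targets may have small exponents.

\begin{proposition}\label{pr:sharp}
Let $d,k\ge1$. Let $M=\mathbb T^d$ be a flat torus, and let $E=M\times\R^k$ with the trivial connection and $\II=0$. For every $\alpha>0$ there is a complete analytic metric on $N=\mathbb T^d\times\R^k$ for which $\cZ\neq\emptyset$ and \eqref{eq:holder} fails for every $p$ and all large $\Lambda$. There is also a complete smooth metric for which this happens for all $\alpha>0$ at once.
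\end{proposition}

\begin{proof}
Let $\psi$ be smooth, with $\psi(0)=0$ and $\psi'>0$ on $(0,\infty)$. Using the coordinates $(x,t)$ on $N$, set
\[
h:=(1+\psi(|t|^2))^2g+|dt|^2.
\]
Let $w^t$ consist of the embedding $x\mapsto(x,t)$ and the normal frame $(\partial_{t_1},\dots,\partial_{t_k})$. Then $w^0\in\cZ$, and
\[
e_{w^t}=\sqrt d\,\big(\psi(|t|^2)+2|t|\psi'(|t|^2)\big).
\]
Along a geodesic $(x,t)$ of $N$, we have
\[
\tfrac12(|t|^2)''=|t'|^2+2(1+\psi(|t|^2))\,\psi'(|t|^2)\,|t|^2|x'|_g^2\ge0.
\]
Hence a nonconstant complete geodesic that stays bounded lies in $\{t=0\}$. The elements of $\cZ$ are totally geodesic immersions of $\mathbb T^d$, so their images lie in $\{t=0\}$. Thus $\dist_p(w^t,\cZ)\ge|M|^{1/p}|t|$. For $\psi(s)=s^l$ with $l\in\mathbb N$, we have $\cE_p(w^t)\le C|t|^{2l-1}$ as $t\to0$, which forces $\alpha\le1/(2l-1)$. For $\psi(s)=e^{-1/s}$, the energy vanishes to infinite order at $t=0$.
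\end{proof}

In the rest of this section we prepare the proof of Theorem \ref{thm:quantitative}. Let $0<\alpha\le1$. We say that $w_0\in\cZ$ is \emph{$(\alpha,p)$-stable} if $\dist_p(w,\cZ)\le C\cE_p(w)^\alpha$ for all $w$ in some $\dd_p$-neighborhood of $w_0$. This is an open condition on $w_0$, and it is preserved when $\alpha$ decreases. Below, $f$ and $\Sigma$ are the objects attached to $w_0$ in Section \ref{sec:local}.

\begin{proposition}\label{pr:criterion}
Let $w_0\in\cZ$ and $1<p<\infty$.
\begin{enumerate}
\item $w_0$ is $(\alpha,p)$-stable if and only if $\dist(a,\Sigma)\le C\|f(a)\|_p^\alpha$ for all $a$ near $0$.
\item $w_0$ is $(1,p)$-stable if and only if $f$ vanishes near $0$, and this holds if and only if $w_0$ is integrable.
\end{enumerate}
\end{proposition}

\begin{proof}
We first note a consequence of Theorem \ref{thm:reduction}: every $w'\in\cZ$ close to $w_0$ equals $w_{a'}$ for some $a'\in\Sigma$.

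Assume the inequality in part 1. Given $w$ near $w_0$, choose $a$ as in Theorem \ref{thm:reduction}. By \eqref{eq:comparable},
\[
\dist_p(w,\cZ)\le\dd_p(w,w_a)+C\dist(a,\Sigma)\le C\cE_p(w)+C\cE_p(w_a)^\alpha\le C\cE_p(w)^\alpha.
\]
Conversely, let $w_0$ be $(\alpha,p)$-stable and let $a\notin\Sigma$ be small. There is a $w'\in\cZ$ with $\dd_p(w_a,w')\le C\|f(a)\|_p^\alpha$. It is close to $w_0$, so $w'=w_{a'}$ with $a'\in\Sigma$. By \eqref{eq:comparable}, $|a-a'|\le C\|f(a)\|_p^\alpha$. This proves part 1.

If $f$ vanishes near $0$, then $w_0$ is $(1,p)$-stable by part 1, and it is integrable with $c(a)=Y_a$. Suppose that $w_0$ is $(1,p)$-stable. For small $a$, let $a'\in\Sigma$ be nearest to $a$, so that $|a'|\le2|a|$. Since $Df(0)=0$,
\[
|a-a'|\le C\|f(a)-f(a')\|_p\le C|a|\,|a-a'|.
\]
Hence $a=a'\in\Sigma$ when $a$ is small enough. Finally, suppose that $w_0$ is integrable. For small $a$ we have $c(a)=Y_{a'}$ with $a'\in\Sigma$, and thus $\pi c(a)=a'\in\Sigma$. By the inverse function theorem, the image of $\pi\circ c$ contains a neighborhood of $0$. So $f$ vanishes near $0$.
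\end{proof}

A Killing field $\Xi$ with flow $\phi_t$, defined on an open subset of $N$, produces the local variation $\phi_t\circ w_0$ of zero energy. Its derivative at $t=0$ is a local solution of $LY=0$, given by
\begin{equation}\label{eq:ambient}
X=\Xi\circ u_0,\qquad G_Y=(\nabla\Xi)\circ u_0.
\end{equation}
We call $Y\in\cK$ \emph{ambient} if it has this form near each point of $M$, including the boundary points. The field $\Xi$ may depend on the point.

\begin{lemma}\label{lm:ambient}
If all infinitesimal deformations of $w_0\in\cZ$ are ambient, then $w_0$ is integrable.
\end{lemma}

\begin{proof}
Recall that a Killing field on a connected open set is determined by its value and its covariant derivative at one point. Using a basis of $\cK$ and compactness, we cover $M$ by finitely many relatively open sets $M_i$ with the following property. There are Killing fields $\Xi_i^Y$, defined on an open neighborhood $O_i$ of $u_0(\overline{M_i})$ and linear in $Y\in\cK$, for which \eqref{eq:ambient} holds on $M_i$.

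Choose $r>0$ such that $B(u_0(x),r)\subset O_i$ for all $i$ and all $x\in M_i$. If $x\in M_i\cap M_j$, then $\Xi_i^Y=\Xi_j^Y$ on $B(u_0(x),r)$, by \eqref{eq:ambient}. For all $Y$ in a small ball, the time-one flows $\phi_i^Y$ and $\phi_j^Y$ therefore agree near $u_0(x)$. Hence the configurations $\phi_i^Y\circ w_0$ glue to an element of $\cZ$. It depends smoothly on $Y$, and it equals $w_{c(Y)}$ with $c(0)=0$ and $Dc(0)Y=Y$.
\end{proof}

\section{Proof of Theorem \ref{thm:asymptotic}}\label{sec:proof1}

We prove part 2 in Steps 1--3 and deduce part 1 in Step 4. Subsequences are not relabeled, and we write $s_j$ and $\beta_j$ for the defects of $w_j$.

\underline{Step 1:} By part 2 of Lemma \ref{lm:truncation} and the Arzel\`a--Ascoli theorem, there is a Lipschitz map $u:M\to N$ such that $d_h(u_j,u)\to0$ in $L^p$. We may assume that $u_j\to u$ and $s_j\to0$ a.e. Cover $M$, up to its boundary, by the closures of finitely many Lipschitz coordinate patches $O$, in such a way that their relative interiors cover $M$. We choose them so small that $E$ is trivial over $\overline O$ and $u(\overline O)$ lies in a chart of $N$.

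Fix $O$. Let $\varphi\in C_c^\infty(N;\R^n)$ agree with a positively oriented chart near $u(\overline O)$; such extended charts are also used in \cite{CVS,B}. Set
\[
\bar u_j:=\varphi\circ u_j,\qquad\bar\nu_j:=\big(d\varphi(\nu_j\xi_\alpha)\big)_{\alpha=1}^k,\qquad\bar A_j:=(D\bar u_j\,|\,\bar\nu_j).
\]
Since $\nu_j$ is bounded, $\bar\nu_j$ is weakly differentiable, and
\begin{equation}\label{eq:chain}
\partial_i\big(d\varphi(\nu_j\xi_\alpha)\big)=d\varphi\big(\nabla_{\partial_i}(\nu_j\xi_\alpha)\big)+\nabla d\varphi(\partial_iu_j,\nu_j\xi_\alpha).
\end{equation}
By \eqref{eq:defects} and \eqref{eq:growth}, $(\bar\nu_j)$ is bounded in $W^{1,p}\cap L^\infty(O)$, and $|\bar A_j|\le C(1+s_j)$.

Let $H$ and $\Gamma$ be defined as in \eqref{eq:coords}, using the limit $u$. They are Lipschitz on $O$. The functions $\kappa_j:=\dist(H\bar A_j\Gamma^{-1},\SO(n))$ tend to $0$ a.e., and they are bounded by $C(1+s_j)$. By Vitali's theorem, $\kappa_j\to0$ in $L^p(O)$.

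\underline{Step 2:} Let $Q\subset O$ be a cube of side $r$, and let $H_Q$ and $\Gamma_Q$ be the values of $H$ and $\Gamma$ at its center. On $Q\times(0,r)^k$, the map $\Phi_j(x,t):=\bar u_j(x)+\bar\nu_j(x)t$ satisfies $|D\Phi_j-\bar A_j|\le Cr|D\bar\nu_j|$. Hence
\[
\dist\big(H_QD\Phi_j\Gamma_Q^{-1},\SO(n)\big)\le\kappa_j+Cr\big(|\bar A_j|+|D\bar\nu_j|\big).
\]
Theorem \ref{thm:fjm}, applied to $H_Q\Phi_j\circ\Gamma_Q^{-1}$, gives a constant matrix $A_{j,Q}$ with
\[
\int_Q|\bar A_j-A_{j,Q}|^p\,dx\le C\int_Q\kappa_j^p+r^p\big(|\bar A_j|^p+|D\bar\nu_j|^p\big)\,dx.
\]
Let $O'$ be compactly contained in $O$ and let $y\in\R^d$ be small. Take $r=4|y|$, and consider the closed cubes of side $r$ that are centered at points of $\frac r2\mathbb Z^d$ and meet $O'$. They have bounded overlap, and for each $x\in O'$ one of them contains both $x$ and $x+y$. Summing over these cubes, we obtain
\begin{equation}\label{eq:translation}
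\|\bar A_j(\cdot+y)-\bar A_j\|_{L^p(O')}\le C\big(\|\kappa_j\|_{L^p(O)}+|y|\big).
\end{equation}

\underline{Step 3:} By \eqref{eq:translation} and the Kolmogorov--Riesz theorem, a subsequence of $(\bar A_j)$ converges in $L^p_{\rm loc}(O)$ and a.e. The limit is $\bar A=(D\bar u\,|\,\bar\nu)$, where $\bar u=\varphi\circ u$ and $\bar\nu\in W^{1,p}\cap L^\infty(O)$. Since $\kappa_j\to0$, we have $H\bar A\Gamma^{-1}\in\SO(n)$ a.e. Passing to the limit in \eqref{eq:translation} and using $p>1$, we also find
\begin{equation}\label{eq:W2}
\bar A\in W^{1,p}_{\rm loc}(O).
\end{equation}
For a.e.\ $x$, the point $u_j(x)$ eventually lies in the region where $\varphi$ is a chart. Thus $du_j\to du$ a.e., and $\nu_j$ converges a.e.\ to the map $\nu$ represented by $\bar\nu$. Doing this in each patch, we get $w=(u,\nu)\in\cC_p$ with $s_w=0$. The Sasaki distances in part 2 tend to $0$ a.e.\ and are bounded by $d_h(u_j,u)+C(1+s_j)$. Vitali's theorem completes the proof of part 2.

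\underline{Step 4:} Now let $p\ge1$ and $\cE_p(w_j)\to0$. By Lemma \ref{lm:truncation}, we may assume that all $w_j$ are $\ell$-bounded, after increasing $\Lambda$. Then $\cE_2(w_j)\to0$, so Steps 1--3 apply with the exponent $2$, and the limit $w$ is Lipschitz. We may also assume that $\beta_j\to0$ a.e. By \eqref{eq:defects},
\[
(\nabla_v\nu_j)\xi\to-du(S_\xi v)\quad\text{a.e.\ and boundedly}.
\]
Passing to the limit in \eqref{eq:chain} shows that this limit is $(\nabla_v\nu)\xi$. Hence $\beta_w=0$, and $\delta(w_j,w)\to0$ a.e.\ and boundedly, so that $\dd_p(w_j,w)\to0$. By \eqref{eq:W2} and Lemma \ref{lm:regularity}, $w\in\cZ$. \qed

\section{Proof of Theorem \ref{thm:quantitative}}\label{sec:proof2}

In Step 1 we pass from local to global stability and prove part 2. Steps 2, 3 and 4 treat parts 1, 3 and 4, respectively. We write $\cZ^\Lambda:=\cZ\cap\cC_p^\Lambda$. This set does not depend on $p$, and by Theorem \ref{thm:asymptotic} it is compact with respect to every $\dd_p$.

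\underline{Step 1:} We claim that \eqref{eq:holder} holds if every element of $\cZ^\Lambda$ is $(\alpha,p)$-stable. Fix $w_*\in\cZ$. By \eqref{eq:growth}, \eqref{eq:delta} and Poincar\'e's inequality for $d_h(u,q_0)$,
\[
\dist_p(w,\cZ)\le\dd_p(w,w_*)\le C(1+\cE_p(w))\quad\text{for all }w\in\cC_p^\Lambda.
\]
If the claim were false, there would be $w_j\in\cC^\Lambda_p$ with
\[
\dist_p(w_j,\cZ)>j\big(\cE_p(w_j)+\cE_p(w_j)^\alpha\big).
\]
The previous bound forces $\cE_p(w_j)\to0$. By Theorem \ref{thm:asymptotic}, a subsequence converges to some $w_0\in\cZ^\Lambda$. This contradicts the stability of $w_0$ and proves the claim.

Conversely, if \eqref{eq:linear} holds for every $\Lambda$, then every element of $\cZ$ is $(1,p)$-stable. Part 2 of the theorem now follows from part 2 of Proposition \ref{pr:criterion}.

\underline{Step 2:} Let $N$ be analytic and $w_0\in\cZ^\Lambda$. The \L ojasiewicz inequality \cite{Lo} states that a real-analytic function $F$ near $0$ in a Euclidean space, with $F(0)=0$, satisfies $\dist(a,F^{-1}(0))^\theta\le C|F(a)|$ near $0$ for some $\theta\ge2$. By Lemma \ref{lm:analytic}, it applies to $F(a):=\|f(a)\|_2^2$. Proposition \ref{pr:criterion} then shows that $w_0$ is $(2/\theta,2)$-stable.

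Stability is an open condition and $\cZ^\Lambda$ is compact. So there is a single $\alpha_0>0$ such that every $w_0\in\cZ^\Lambda$ is $(\alpha_0,2)$-stable. For each such $w_0$, we use Proposition \ref{pr:criterion} again, together with the boundedness of $\|f(a)\|_\infty$. For $a$ near $0$, this gives
\[
\dist(a,\Sigma)\le C\|f(a)\|_2^{\alpha_0}\le C\|f(a)\|_1^{\alpha_0/2}\le C\|f(a)\|_p^{\alpha_0/2}.
\]
Thus $w_0$ is $(\alpha_0/2,p)$-stable for every $p\in(1,\infty)$. By Step 1, \eqref{eq:holder} holds with $\alpha=\alpha_0/2$.

\underline{Step 3:} By part 2 and Lemma \ref{lm:ambient}, it suffices to show that in each of the cases (a)--(d), every infinitesimal deformation $Y$ of every $w_0\in\cZ$ is ambient. Fix $x\in M$.

In case (a), a neighborhood of $u_0(x)$ is isometric to an open subset of a simply connected space form. Since $G_Y(x)$ is skew, there is a local Killing field $\Xi$ for which \eqref{eq:ambient} holds at the point $x$. The local solution generated by $\Xi$ agrees with $Y$ near $x$, by Lemma \ref{lm:prolongation}.

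In the remaining cases $k=0$. Then $u_0$ is a local isometry, and $LY=0$ says that $X$ is a Killing field of $M$. Near an interior point we can take $\Xi=(u_0)_*X$. This settles (c). It also settles (d), where it shows that $\cK=\{0\}$.

It remains to consider case (b) with $x\in\partial M$. We use the theorem of Nomizu \cite{N}: on a connected, simply connected, analytic Riemannian manifold, every Killing field defined on a connected open subset extends to the whole manifold. Let $O$ be a simply connected open neighborhood of $u_0(x)$. Since $\partial M$ is Lipschitz, $x$ has a relatively open neighborhood $M'\subset M$ such that $M'\setminus\partial M$ is connected and $u_0$ embeds $M'$ in $O$. The Killing field $(u_0)_*X$ on $u_0(M'\setminus\partial M)$ extends to a Killing field $\Xi$ on $O$. By continuity, \eqref{eq:ambient} holds on all of $M'$.

\underline{Step 4:} Let $w\in\cC_p$. By the maximal function theorem, there is a point $y$ outside the null set of \eqref{eq:pointwise} at which $\cM|du|(y)\le C\|du\|_p$. Then \eqref{eq:pointwise} and \eqref{eq:growth} give
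\[
\|d_h(u,u(y))\|_p\le C(1+\cE_p(w)).
\]
Under the hypothesis of part 4, we may compose $w$ with an isometry and assume that $u(y)$ lies in a fixed compact set. This changes neither $\cE_p(w)$ nor $\dist_p(w,\cZ)$. If $\cE_p(w)\le1$, then $w\in\cC_p^\Lambda$ for a fixed $\Lambda$, and the assumed estimate applies. If $\cE_p(w)>1$, then \eqref{eq:delta} gives $\dd_p(w,w_*)\le C\cE_p(w)$. \qed

\end{document}
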